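\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\id}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{teo}{Theorem}
\newtheorem{defi}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}

\begin{document}
\title{Reversibility of Entanglement Distillation Beyond Single-Copy Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bipartite state is reversible if its distillable entanglement equals its entanglement cost under local operations and classical communication (LOCC). The states classified so far are consistent with two descriptions of this property: that it holds whenever the Rains bound reaches the cost, and that it can always be realized on one copy with a large pure catalyst. We show that both are false. First, we give a family of states, including one in dimension $5\times5$, that are reversible under separable operations and irreversible under LOCC. The two classes of operations therefore have different asymptotic distillation rates. Second, we give a reversible state of rank five in dimension $6\times9$ for which LOCC followed by hashing loses a fixed amount of entanglement, whatever the number of copies and the pure catalyst. This answers a question of Dong, Song, Ye and Wang in the negative.
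\end{abstract}

\maketitle

\section{Introduction}

The resource theory of entanglement assigns two rates to a state. The entanglement cost $E_C$ counts the Bell pairs needed to prepare it by LOCC, and the distillable entanglement $E_D$ counts those that can be recovered \cite{bdsw,hht}. The rates agree for pure states \cite{bbps} and differ for many mixed ones \cite{vww,yang}. Which states are \emph{reversible}, in the sense that $E_D=E_C$, has been asked since 1998 \cite{hhh}.

Quantumness of correlations \cite{oz,hv} enters through the Koashi--Winter relation \cite{kw}, which identifies the entanglement lost in hashing with a quantum discord. Cornelio, de Oliveira and Fanchini \cite{cornelio} deduced that mixed entangled states, other than flagged mixtures of pure states, are irreversible provided both rates are attained on finitely many copies. Their theorem is one of the two main results presented in Debarba's chapter \cite{debarba}.

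The strongest results we know are due to Dong, Song, Ye and Wang \cite{dong}; see also \cite{zong} for qubit--qudit states. They prove that reversibility forces $E_C$ to equal the entanglement of formation $E_f$. They classify the reversible states of dimension $2\times d$ or $3\times d$, of rank at most two, or with kernel of dimension at most nine. In all these families a state is reversible exactly when its Rains bound on $k$ copies equals $kE_f$ for every $k$. They also construct a reversible $11\times34$ state for which no finite block attains the rate, although one copy approaches it with pure catalysts of growing dimension. They leave the general classification open, and ask whether every reversible state admits such a catalytic protocol.

This paper proves that neither the Rains criterion nor the catalytic description extends to all states.
\begin{itemize}
\item Theorem \ref{thm:tiling} gives irreversible states whose cost is fully recovered by separable operations. No upper bound valid for separable operations can detect their irreversibility, so a new converse is needed. It holds for any number of rounds and assumes nothing about finite blocks. We know of no earlier state whose asymptotic distillable entanglement is smaller under LOCC than under separable operations. Corollary \ref{cor:class} turns the theorem into a classification of a family of states of unbounded dimension.
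\item Theorem \ref{thm:merge} answers the question of \cite{dong} negatively. The optimal protocol merges a part of Alice's system that carries none of the discord, and this step has no single-copy substitute.
\end{itemize}

Several ideas are borrowed. The single-copy obstruction behind the first result is that of nonlocality without entanglement \cite{nlwe} and of private computation \cite{kush}. Our passage to many copies adapts the random conditioning of Braverman, Rao, Weinstein and Yehudayoff \cite{brwy}, and Proposition \ref{prop:must} is in the spirit of G\'acs and K\"orner \cite{gk}. The second result was suggested by the contrast between asymptotic \cite{svw} and single-copy \cite{hm} correction of a channel by its environment.

Section \ref{sec:math} fixes the notation and the form of an LOCC protocol. Section \ref{sec:qc} recalls the measures of correlation and derives two balance relations. Sections \ref{sec:tiling} and \ref{sec:merge} prove the two theorems.

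\section{Mathematical Overview}\label{sec:math}

\subsection{Entropy and recovery}

All systems are finite-dimensional and logarithms are in base two. A unit vector and its projector share a symbol. We write $S$ for classical and quantum entropy, $S(\cdot\|\cdot)$ for relative entropy, $\|\cdot\|_p$ for the Schatten norms, and $F(\tau,\tau')=\|\sqrt\tau\sqrt{\tau'}\|_1$. The entanglement of a pure state is $E(\psi)=S(\psi^A)$, and $\Phi_K=K^{-1/2}\sum_{j=1}^K\ket{jj}$. The label of an ensemble is a classical register $X$, so $I(X:A)$ is a Holevo quantity. Errors $o(1)$ between density operators are measured in trace norm.

\begin{teo}[Junge \emph{et al.} \cite{jrsww}]\label{thm:rec}
Let $\tau,\sigma$ be states with $\operatorname{supp}\tau\subseteq\operatorname{supp}\sigma$, let $\Lambda$ be a channel, and put
\[
\mathcal R_s(\cdot)=\sigma^{\frac12-is}\Lambda^\dagger\big(\Lambda(\sigma)^{-\frac12+is}\,\cdot\,\Lambda(\sigma)^{-\frac12-is}\big)\sigma^{\frac12+is}.
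\]
With the probability density $\nu(s)=\pi/(1+\cosh2\pi s)$,
\[
S(\tau\|\sigma)-S(\Lambda\tau\|\Lambda\sigma)\ge-2\int\nu(s)\log F(\tau,\mathcal R_s\Lambda\tau)\,ds .
\]
\end{teo}

\begin{cor}\label{cor:rec}
Consider a sequence of ensembles of pure states $\Psi_x$, with probabilities bounded away from zero, and channels $\Lambda$ that lower the Holevo quantity by $o(1)$. There are channels $\mathcal R$ such that $\mathcal R(\xi)=\Psi_x+o(1)$ for all states $\xi$ with $\Lambda(\Psi_x)\ge\xi/3+o(1)$.
\end{cor}
\begin{proof}
Take for $\sigma$ the average state, and complete $\int\nu(s)\mathcal R_s\,ds$ to a channel $\mathcal R$. Theorem \ref{thm:rec} gives $\Tr[(\id-\Psi_x)\mathcal R\Lambda(\Psi_x)]=o(1)$. By positivity the same holds with $\xi$ in place of $\Lambda(\Psi_x)$.
\end{proof}

\subsection{LOCC protocols}

A protocol has finitely many rounds and outcomes, with no bound on their number. Its transcript is $T=(M_1,M_2,\dots)$, where Alice sends the odd messages and Bob the even ones. We may assume that every outcome has one Kraus operator, since the parties can announce the Kraus index and can measure any system they would discard. The original output is the average of the outputs of this refined protocol.

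A partial transcript $t$, or \emph{node}, then carries an operator $A_t\otimes B_t$. If Alice moves at $t$,
\begin{equation}\label{eq:tree}
\sum_mA_{tm}^\dagger A_{tm}=A_t^\dagger A_t,\qquad B_{tm}=B_t,
\end{equation}
and symmetrically for Bob. Complete transcripts are called \emph{leaves}. The nodes selected by any stopping rule form an instrument.

\section{Quantum Correlations}\label{sec:qc}

\subsection{Entanglement}

The entanglement of formation $E_f(\rho)$ is the least mean entanglement of a pure-state ensemble for $\rho$, and $E_C=\lim_kE_f(\rho^{\otimes k})/k$ \cite{hht}. Let $E_D^{\rm sep}$ be the distillable entanglement under separable operations. Let $R_k$ be the Rains bound of $\rho^{\otimes k}$, that is, the minimum of $S(\rho^{\otimes k}\|\sigma)$ over $\sigma\ge0$ with $\|\sigma^{T_B}\|_1\le1$. For every $k$ \cite{rains},
\begin{equation}\label{eq:chain}
E_D\le E_D^{\rm sep}\le R_k/k\le E_f(\rho^{\otimes k})/k\le E_f .
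\end{equation}
Hashing \cite{dw} achieves the rate
\[
I_c=\max\{0,\;S(A)-S(AB),\;S(B)-S(AB)\},
\]
which is a convex function of the state. The relative entropy of entanglement $E_R$ is convex, equals $E$ on pure states, does not increase on average under LOCC \cite{vp}, and satisfies $E_R\ge I_c$ \cite{pvp}.

\begin{defi}
The \emph{yield} of a state $\tau$ is $Y(\tau)=\sup_\Lambda I_c(\Lambda(\tau))$, where $\Lambda$ runs over LOCC channels.
\end{defi}
Thus $E_D(\rho)=\lim_nY(\rho^{\otimes n})/n$ \cite{dw}. With a pure auxiliary state $\chi$, the net yield is $Y(\rho^{\otimes n}\otimes\chi)-E(\chi)$. This bounds in particular the protocols that return $\chi$ exactly.

The following identity says that a protocol which preserves entanglement behaves almost as if its input were a product state.

\begin{prop}\label{prop:loss}
Let $\Psi$ be pure with marginals $\sigma_A,\sigma_B$, and let $\sigma=\sigma_A\otimes\sigma_B$. Let $\Lambda$ be an instrument with Kraus operators $A_t\otimes B_t$ that records $t$. Write $\Lambda\Psi=\bigoplus_tP_t\Psi_t$, $A_t\sigma_AA_t^\dagger=\alpha_t\omega^A_t$ and $B_t\sigma_BB_t^\dagger=\beta_t\omega^B_t$, with normalized states. Then
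\begin{align}
2E(\Psi)-2\sum_tP_tE(\Psi_t)={}&\big[S(\Psi\|\sigma)-S(\Lambda\Psi\|\Lambda\sigma)\big]+S(P\|\alpha\beta)\nonumber\\
&+\sum_tP_t\big[S(\Psi_t^A\|\omega_t^A)+S(\Psi_t^B\|\omega_t^B)\big],\label{eq:loss}
\end{align}
and each of the three terms on the right is nonnegative.
\end{prop}
\begin{proof}
Every pure $\phi$ satisfies $S(\phi\|\omega^A\otimes\omega^B)=2E(\phi)+S(\phi^A\|\omega^A)+S(\phi^B\|\omega^B)$. Apply this to $\Psi$ and to each block of $S(\Lambda\Psi\|\Lambda\sigma)$. The first term is nonnegative by data processing, and $\alpha_t\beta_t$ is a probability distribution.
\end{proof}

\subsection{Quantum discord}

Let $\rho=\sum_xp_x\psi_x$ have mean entanglement $e=\sum_xp_xE(\psi_x)$. Since the $\psi_x$ are pure,
\begin{equation}\label{eq:discord}
e-[S(B)-S(AB)]=I(X:AB)-I(X:B)=I(X:A|B).
\end{equation}
For an optimal ensemble, the Koashi--Winter relation \cite{kw} says that this is the discord between $A$ and the purifying system, measured on the latter. If $A=A'C$, it splits as $I(X:C|B)+I(X:A'|BC)$. The first part bounds the price of moving $C$ to Bob.

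\begin{prop}\label{prop:merge}
Let $\rho'$ be the state $\rho$ with $C$ held by Bob, and let $e'$ be the mean entanglement of the $\psi_x$ across $A':BC$. If $S(C|B)<0$, then
\[
e-E_D(\rho)\le I(X:C|B)+e'-E_D(\rho').
\]
\end{prop}
\begin{proof}
State merging \cite{how} transfers $C$ to Bob by LOCC. It preserves the joint state with all other systems up to vanishing error, and gains $-S(C|B)$ Bell pairs per copy. Hence $E_D(\rho)\ge E_D(\rho')-S(C|B)$. Now use $e'-e=S(C|BX)$.
\end{proof}

\section{Irreversibility of tiling states}\label{sec:tiling}

\subsection{The states}

\begin{defi}
Partition a $d_A\times d_B$ array of $d=d_Ad_B$ cells into \emph{tiles}. Tile $x$ is the product of a set of $k_x$ rows and a set of $k_x$ columns, not necessarily consecutive. Choose in each tile a set $\mathcal M_x$ of $k_x$ cells, one in each of its rows and columns. The associated \emph{tiling state} is
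\[
\rho=\sum_xp_x\psi_x,\qquad p_x=\frac{k_x^2}{d},\qquad\ket{\psi_x}=\frac1{\sqrt{k_x}}\sum_{(u,v)\in\mathcal M_x}\ket{u,v}.
\]
The \emph{row graph} joins two rows that meet a common tile, and the \emph{column graph} is defined likewise. Let $N$ be the number of connected components of the bipartite graph on rows and columns with edge set $\bigcup_x\mathcal M_x$. Put $e=\sum_xp_x\log k_x$.
\end{defi}

\begin{teo}\label{thm:tiling}
Every tiling state satisfies $E_D^{\rm sep}=R_k/k=E_C=E_f=e$ for all $k$. If the row and column graphs are connected and some tile has side $k_x\neq N$, then
\[
E_D(\rho)<e .
\]
\end{teo}

The last hypothesis holds whenever two tiles have different sides. For an example, take indices modulo five and
\begin{equation}\label{eq:pentagon}
\rho=\frac4{25}\sum_{j=0}^4\psi_j+\frac1{25}\sum_{j=0}^4\ket{j,2j+2}\bra{j,2j+2},\qquad
\ket{\psi_j}=\frac{\ket{j,2j}+\ket{j+1,2j+1}}{\sqrt2}.
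\end{equation}
The tiles of side two are $\{j,j+1\}\times\{2j,2j+1\}$, as in Shannon's code for the pentagon \cite{shannon}. Row $j$ meets them in the columns $2j-2,\dots,2j+1$, and its remaining cell is a tile of side one. Both graphs are five-cycles. Hence $E_D<E_D^{\rm sep}=E_C=4/5$.

The equalities in the theorem are immediate. The projectors $\Pi_x^A\otimes\Pi_x^B$ onto the tiles form a separable instrument that finds $x$ without disturbing $\psi_x$. Concentration then gives $E_D^{\rm sep}\ge e\ge E_f$, and Eq.~\eqref{eq:chain} closes the chain.

For the strict inequality, consider a protocol on $n$ copies. Now $x$ denotes a string of $n$ labels, and $p_x,k_x,\psi_x,\mathcal M_x$ are the corresponding products. Let $P(x,t)$ be the law of label and leaf, let $\psi_{x,t}$ be the output, and define the loss
\[
L=ne-\Ex_P\,E(\psi_{x,t}).
\]
We show that a protocol with $L=o(n)$ learns only $o(n)$ bits about the labels, while a protocol distilling at rate $e$ must learn a linear amount.

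\subsection{A small loss allows little information}

Running the protocol on uniformly random basis states $\ket{u,v}$, with $u\in[d_A]^n$ and $v\in[d_B]^n$, gives the law
\[
Q(u,v,t)=d^{-n}\|A_t\ket u\|^2\,\|B_t\ket v\|^2 .
\]
By Eq.~\eqref{eq:tree}, this is a classical protocol with independent inputs. We write $Z=(U,V)$ and $Z_i=(U_i,V_i)$, and regard $X_i$ as the tile containing $Z_i$. Note that $Q(x)=p_x$.

\begin{prop}\label{prop:shadow}
The law $P(x,t)$ is a marginal of a law $P(u,v,t)$ such that
\[
S(P\|Q)\le2L,\qquad 2ne-S(Z|XT)_P\le2L .
\]
\end{prop}
\begin{proof}
Fix $x$. The positive operators $|A_t\Pi_x^A|\otimes|B_t\Pi_x^B|$ form an instrument on the tile. On $\psi_x$ it has probabilities $P(t|x)$ and outputs $\phi_t$ with $E(\phi_t)=E(\psi_{x,t})$. For $(u,v)$ in the tile define
\[
P(u,v|x,t)=\bra u\phi_t^A\ket u\,\bra v\phi_t^B\ket v .
\]
This distribution has entropy at least $2E(\phi_t)$, which proves the second inequality.

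Apply Proposition \ref{prop:loss} to the same instrument. The state $\sigma$ is maximally mixed on the tile, so $\alpha_t\beta_t=Q(t|x)$ and $\bra u\omega_t^A\ket u\bra v\omega_t^B\ket v=Q(u,v|x,t)$. Measuring in the standard bases does not increase relative entropy. The last two terms of Eq.~\eqref{eq:loss} are therefore at least $S(P_{ZT|x}\|Q_{ZT|x})$. Average over $x$.
\end{proof}

The next proposition concerns a single copy of the array. It bounds the information in a transcript by its deviation $c$ from a classical protocol on uniform inputs and by the information $\lambda$ that it leaks inside the tiles.

\begin{prop}\label{prop:cell}
Suppose both graphs are connected. Let $Z=(U,V)$ be a random cell with tile $X$, and let $R$ and $T=(M_1,M_2,\dots)$ be further finite random variables. Put
\begin{align*}
c&=\log d-S(Z|R)+\sum_{j\ \rm odd}I(M_j:V|URM_{<j})+\sum_{j\ \rm even}I(M_j:U|VRM_{<j}),\\
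\lambda&=\Ex\log k_X^2-S(Z|XRT).
\end{align*}
Then $\log d-S(Z|RT)\le\kappa\sqrt{c+\lambda}$, where $\kappa$ depends only on $d$.
\end{prop}
\begin{proof}
For a distribution $\mu$ on the cells let $\ell(\mu)=\|\mu-\bar\mu\|_1$, where $\bar\mu$ is obtained by averaging $\mu$ within each tile. The function $\ell$ is convex. Let $\mu_0$ be the uniform distribution.

Suppose $\mu=f\otimes g$ and $\|\mu-\mu_0\|_\infty\le1/(2d)$. If rows $u,u'$ meet a tile containing column $v$, then $|f(u)-f(u')|g(v)\le\ell(\mu)$, and $g(v)\ge1/(2d)$. As the row graph is connected, $\|f-1/d_A\|_\infty\le2d^2\ell(\mu)$. The same holds for $g$, so
\begin{equation}\label{eq:rigid}
\|\mu-\mu_0\|_\infty\le4d^2\ell(\mu).
\end{equation}

Consider first a true classical protocol on uniform inputs, and let $\mu_0,\mu_1,\dots,\mu_r$ be the posteriors of $Z$ after the successive messages. They form a martingale. Each is a product, and consecutive ones share a factor, so the polygon through them consists of products. If $\ell(\mu_j)<1/(8d^3)$ for all $j$, the same is true along the polygon. By Eq.~\eqref{eq:rigid} the polygon then never reaches distance $1/(2d)$ from $\mu_0$, and Eq.~\eqref{eq:rigid} applies to $\mu_r$. By Doob's inequality for the submartingale $\ell(\mu_j)$, the opposite event has probability at most $8d^3\,\Ex\ell(\mu_r)$. Therefore
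\begin{equation}\label{eq:honest}
\Ex\|\mu_r-\mu_0\|_1\le20d^3\,\Ex\ell(\mu_r).
\end{equation}

For the given law $P$, define
\[
\tilde P(\varrho,u,v,t)=\frac{P(\varrho)}d\prod_{j\ \rm odd}P(m_j|u,\varrho,m_{<j})\prod_{j\ \rm even}P(m_j|v,\varrho,m_{<j}),
\]
where $\varrho$ is the value of $R$ and undefined conditionals are chosen arbitrarily. For each $\varrho$ this is a classical protocol on uniform inputs, and the chain rule gives $S(P\|\tilde P)=c$. Let $\mu$ be the posterior of $Z$ given $R,T$. Both $\Ex\|\mu-\mu_0\|_1$ and $\Ex\ell(\mu)$ are $2$-Lipschitz functions of the joint law in the $\ell_1$ norm. Also $\Ex_PS(\mu\|\bar\mu)=\lambda$. Pinsker's inequality and Eq.~\eqref{eq:honest} for $\tilde P$ now give
\[
\Ex_P\|\mu-\mu_0\|_1\le(2+40d^3)\sqrt{2c}+20d^3\sqrt{2\lambda}.
\]
Finally, $\log d-S(\mu)\le\log(1+d\|\mu-\mu_0\|_2^2)\le2d\|\mu-\mu_0\|_1$.
\end{proof}

\begin{prop}\label{prop:cannot}
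If both graphs are connected, every LOCC protocol on $n$ copies satisfies, for $0<\eta\le1/4$,
\[
I(X:T)\le\frac{\kappa\sqrt{6nL}}{\eta}+4\eta n\log d .
\]
In particular, $L=o(n)$ implies $I(X:T)=o(n)$.
\end{prop}
\begin{proof}
All entropies refer to the law $P$ of Proposition \ref{prop:shadow}. Let $\varphi$ be an increasing function on the subsets of $[n]$ with $\varphi(\emptyset)=0$. Let $J$ contain each index independently with probability $s$, and put $\bar\varphi(s)=\Ex\varphi(J)$. Then
\[
\bar\varphi'(s)=\sum_i\Ex\big[\varphi(J\cup i)-\varphi(J\setminus i)\big].
\]
If $\varphi$ is supermodular, $\bar\varphi'$ is nondecreasing, and so
\begin{equation}\label{eq:sample}
\bar\varphi(s)\le\bar\varphi'(s)\le\varphi([n])/(1-s).
\end{equation}

Choose $g,h$ independently and uniformly in $[1-2\eta,1-\eta]$, and then independent random sets $G,H$ with these densities. For fixed $G,H,i$, apply Proposition \ref{prop:cell} to $Z_i$, $T$ and $R_i=(U_{H\setminus i},V_{G\setminus i})$. Call the resulting quantities $c_i$ and $\lambda_i$.

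\emph{The messages.} For fixed $H$, take $\varphi(G)=\sum_{j\ \rm odd}I(M_j:V_G|U_HM_{<j})$. Under $Q$ the inputs are independent, so an odd message is independent of $V$ given $U_H$ and $M_{<j}$. The chain rule for the marginals on $U_HVT$ gives $\varphi([n])\le S(P\|Q)\le2L$. The average of $\bar\varphi'(g)$ over $g$ is thus at most $2L/\eta$. If $i\in H$, the increment of $\varphi$ at $i$ is the sum over odd $j$ in $c_i$. This event has probability $h\ge1/2$ and is independent of $H\setminus i$ given $h$. Hence the odd messages contribute at most $4L/\eta$ to $\sum_i\Ex c_i$. The same bound holds for the even ones.

\emph{The inputs and the leak.} The set $J=G\cup H$ has density at most $1-\eta^2$. The functions
\[
|J|\log d-S(Z_J),\qquad 2|J|e-S(Z_J|XT)
\]
are increasing and supermodular, and are at most $2L$ at $J=[n]$ by Proposition \ref{prop:shadow}. Since $R_i$ is a function of $Z_{J\setminus i}$, their increments at $i$ bound $\log d-S(Z_i|R_i)$ and $\lambda_i$, respectively. By Eq.~\eqref{eq:sample}, each of these sums over $i$ to at most $2L/\eta^2$ on average. Altogether,
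\[
\sum_i\Ex(c_i+\lambda_i)\le8L/\eta+4L/\eta^2\le6L/\eta^2 .
\]

\emph{The information.} Now take $J=G\cap H$, of density at least $1-4\eta$, and $\varphi(J)=|J|\log d-S(Z_J|T)$. Here $Z_{J\setminus i}$ is a function of $R_i$, so the increment at $i$ is at most $\log d-S(Z_i|R_iT)$. Equation \eqref{eq:sample}, Proposition \ref{prop:cell} and the Cauchy--Schwarz inequality give $\Ex\varphi(J)\le\kappa\sqrt{6nL}/\eta$. Every increment of $\varphi$ is at most $\log d$, so
\[
I(X:T)\le I(Z:T)\le\varphi([n])\le\Ex\varphi(J)+4\eta n\log d .\qedhere
\]
\end{proof}

\subsection{Distillation requires information}

A protocol could in principle bring all the $\psi_x$ to the same state without telling them apart. The next proposition excludes this.

\begin{prop}\label{prop:must}
Suppose some tile has side different from $N$. There is $\gamma>0$ such that every sequence of protocols producing $\Phi_K$ with fidelity $1-o(1)$, where $\log K\ge ne-o(n)$, satisfies $I(X:T)\ge\gamma n-o(n)$.
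\end{prop}
\begin{proof}
We begin with one copy. Define a $d_A\times d_B$ matrix by $W_{uv}=k_x/\sqrt d$ for $(u,v)\in\mathcal M_x$, and zero elsewhere. Its rows sum to $\sqrt{d_B/d_A}$ and its columns to $\sqrt{d_A/d_B}$. So $WW^T$ is positive semidefinite and doubly stochastic, and its eigenvalue $1$ has multiplicity $N$.

A component of the bipartite graph contains the same fraction $w$ of the rows and of the columns. Let $m_x$ be the number of its edges in $\mathcal M_x$. Then tile $x$ has $m_x$ rows and $m_x$ columns in the component. Counting cells gives
\[
\sum_xm_x^2=w^2d,\qquad\sum_xm_xk_x=wd,\qquad\sum_xk_x^2=d .
\]
Thus $\sum_x(m_x-wk_x)^2=0$, and every tile meets every component. It follows that $k_x\ge N$ for all $x$, and by hypothesis $2^e>N$. We may therefore fix an integer $q\ge2$ with
\[
z=\Tr(WW^T)^q<2^e .
\]

Return to $n$ copies, and put $k_*=2^{ne+n^{2/3}}$. Let $\mathcal G$ be the set of pairs $(x,t)$ with $P(x,t)>0$, $|\langle\Phi_K|\psi_{x,t}\rangle|\ge1/2$ and $k_x\le k_*$. Then $P(\mathcal G)\to1$.

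Fix a leaf $t$ and write $A=A_t$, $B=B_t$, so that $Q(t)=d^{-n}\|A\|_2^2\|B\|_2^2$. Let $\Pi$ project onto the eigenvectors of $AA^\dagger$ with eigenvalue at most $16\|A\|_2^2/K$. Its kernel has dimension at most $K/16$, so $\|(\Pi\otimes\id)\Phi_K-\Phi_K\|\le1/4$. With $\hat A=\Pi A$, every $(x,t)\in\mathcal G$ satisfies
\[
\frac{\sqrt{P(t|x)}}4\le\big|\bra{\Phi_K}\hat A\otimes B\ket{\psi_x}\big|=\frac1{\sqrt{Kk_x}}\Big|\sum_{(u,v)\in\mathcal M_x}(\hat A^TB)_{uv}\Big| .
\]
Multiply by $p_x=k_x^2/d^n$ and sum over these $x$:
\[
\sum_{x:(x,t)\in\mathcal G}p_x\sqrt{P(t|x)}\le4\sqrt{\frac{k_*}{Kd^n}}\;\Big|\sum_{u,v}\tilde W_{uv}(\hat A^TB)_{uv}\Big| ,
\]
where $\tilde W$ is $W^{\otimes n}$ with each entry multiplied by a phase or by zero. Expanding the trace gives $\Tr(\tilde W\tilde W^\dagger)^q\le z^n$.

By H\"older's inequality the last modulus is at most $\|\tilde W\|_{2q}\|\hat A\|_r\|B\|_2$, with $r=2q/(q-1)$. Moreover,
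\[
\|\hat A\|_r\le\|\hat A\|_2^{1-1/q}\|\hat A\|_\infty^{1/q}\le(16/K)^{1/(2q)}\|A\|_2 .
\]
Put $\gamma=(e-\log z)/q$. The sum over $x$ is then at most $2^{-\gamma n/2+o(n)}\sqrt{Q(t)}$, uniformly in $t$.

Multiply by $\sqrt{P(t)}$, sum over $t$, and use $\sum_t\sqrt{P(t)Q(t)}\le1$. In terms of $\iota=\log[P(t|x)/P(t)]$, this reads
\[
\Ex_P\big[1_{\mathcal G}\,2^{-\iota/2}\big]\le2^{-\gamma n/2+o(n)} .
\]
Jensen's inequality gives $\Ex_P[1_{\mathcal G}\,\iota]\ge\gamma n-o(n)$. The negative part of $\iota$ has mean at most $1$, and $\Ex_P\,\iota=I(X:T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tiling}]
If $E_D=e$, there is a sequence of protocols as in Proposition \ref{prop:must}. Every pure state satisfies $E(\phi)\ge|\langle\Phi_K|\phi\rangle|^2\log K-1$. This follows from $E=E_R$ by measuring $\Phi_K$, which has weight at most $1/K$ in a separable state. Hence $L=o(n)$, and Propositions \ref{prop:cannot} and \ref{prop:must} contradict each other.
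\end{proof}

\subsection{Classification}

If the row graph is disconnected, Alice can measure which component she is in. This \emph{cuts} the state into tiling states of smaller arrays without disturbing it. Bob can do the same with the columns. Repeat until every remaining block has both graphs connected.

\begin{cor}\label{cor:class}
If all remaining blocks are single tiles, the state is reversible. If some remaining block contains tiles of different sides, it is irreversible. If no four tiles share a side larger than one, the state is reversible if and only if it can be cut into single tiles.
\end{cor}
\begin{proof}
In the first case LOCC identifies $\psi_x$, and concentration gives the rate $e$.

Next suppose that $\rho$ is reversible and that a block $\rho_1$ satisfies the hypotheses of Theorem \ref{thm:tiling}. Given copies of $\rho_1$, the parties can borrow Bell pairs, prepare the other blocks at their cost, shuffle, and distill the resulting copies of $\rho$. The net rate per copy of $\rho_1$ is $E_f(\rho_1)$. The loan can be removed, because projecting onto an entangled tile shows that $\rho_1$ is distillable. Indeed, divide the copies into $m$ batches, distill the first loan from a fraction $O(1/m)$ of them, and pass it from batch to batch. Letting $m\to\infty$ gives $E_D(\rho_1)=E_f(\rho_1)$, which contradicts the theorem.

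The only blocks left undecided have several tiles, all of side $N$. The count in Proposition \ref{prop:must} gives $w=1/N$, so such a block is an $Na\times Nb$ array with $ab$ tiles, for integers $a,b$. Connectedness of both graphs forces $N,a,b\ge2$. The block thus has at least four tiles of a common side larger than one.
\end{proof}

\section{A reversible state with no catalytic protocol}\label{sec:merge}

\subsection{The state and its distillation}

Let Alice have the orthonormal basis $0,\dots,5$, and Bob the orthonormal basis $b_1,b_2,c_1,c_2,f_1,f_2,g_1,g_2,h$. Write $b_\pm=(b_1\pm b_2)/\sqrt2$ and $c_\pm=(c_1\pm c_2)/\sqrt2$. Let $\rho$ be the uniform mixture of
\begin{align*}
\psi_1&=(\ket{0,b_1}+\ket{1,c_1})/\sqrt2, &\psi_2&=(\ket{0,b_2}+\ket{2,c_2})/\sqrt2,\\
\psi_3&=(\ket{3,b_+}+\ket{4,g_1}+\ket{5,g_2})/\sqrt3, &\psi_4&=(\ket{3,b_-}+\ket{5,h})/\sqrt2,\\
\psi_5&=(\ket{1,f_1}+\ket{2,f_2}+\ket{4,h})/\sqrt3 .
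\end{align*}
The mean entanglement is $e=(3+2\log3)/5$.

\begin{teo}\label{thm:merge}
This state satisfies $E_D=E_C=E_f=e$. Nevertheless, there is $\delta_0>0$ such that
\[
Y(\rho^{\otimes n}\otimes\chi)-E(\chi)\le ne-\delta_0
\]
for every $n\ge1$ and every finite-dimensional pure state $\chi$.
\end{teo}

\begin{proof}[Proof of reversibility]
Alice applies the isometry $A\to A'C$ given by
\[
\ket1\mapsto\ket*\ket1,\qquad\ket2\mapsto\ket*\ket2,\qquad\ket a\mapsto\ket a\ket0\quad(a=0,3,4,5).
\]
Once Bob holds $C$, he can isometrically map $\ket{c_j,j}$ to $\ket{c_j}$, map $(\ket{f_1,1}+\ket{f_2,2})/\sqrt2$ to a new vector $\ket f$, and drop $C=0$ from the other terms. The states $\psi_3,\psi_4$ are unchanged, and the others become
\[
\psi_j'=(\ket{0,b_j}+\ket{*,c_j})/\sqrt2\quad(j=1,2),\qquad\psi_5'=\sqrt{2/3}\,\ket{*,f}+\sqrt{1/3}\,\ket{4,h}.
\]
In Bob's average state, a maximally mixed qubit of weight $2/15$ has become pure, so $S(C|B)=-2/15$. Also $E(\psi_5')=\log3-2/3$, so $S(C|BX)=e'-e=-2/15$. Therefore $I(X:C|B)=0$.

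Bob now measures the decomposition $\operatorname{span}\{b_+,c_+,g_1,g_2\}\oplus\operatorname{span}\{b_-,c_-,f,h\}$. Both $\psi_1'$ and $\psi_2'$ become the Bell pair $(\ket{0,b_\pm}+\ket{*,c_\pm})/\sqrt2$, and the other three states are undisturbed. After outcome $+$, Alice separates the Bell pair from $\psi_3$. After outcome $-$, she isolates $\psi_4$ by testing $\{3,5\}$, and Bob isolates $\psi_5'$ by testing $\{f,h\}$. The parties end with known pure states of mean entanglement $e'$, so $E_D(\rho')\ge e'$. Proposition \ref{prop:merge} gives $E_D(\rho)\ge e\ge E_f(\rho)$.
\end{proof}

\subsection{Nearly lossless instruments}

The catalyst may have any dimension and any Schmidt spectrum, so the converse needs estimates that depend on neither. Output spaces are enlarged when necessary, so that polar decompositions can use isometries.

\begin{prop}\label{prop:iso}
In the setting of Proposition \ref{prop:loss}, suppose $E(\Psi)-\sum_tP_tE(\Psi_t)\le\varepsilon$. There are isometries $U_t,V_t$, defined on the supports of $\sigma_A,\sigma_B$, such that the quantities
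\[
\Big|\frac{\alpha_t\beta_t}{P_t}-1\Big|,\qquad 1-|\bra{\Psi_t}U_t\otimes V_t\ket\Psi|,\qquad
\Big\|\Big(\frac{A_t}{\sqrt{\alpha_t}}-U_t\Big)\sqrt{\sigma_A}\Big\|_2,\qquad\Big\|\Big(\frac{B_t}{\sqrt{\beta_t}}-V_t\Big)\sqrt{\sigma_B}\Big\|_2
\]
have $P$-averages that tend to zero with $\varepsilon$, uniformly in $\Psi$, the instrument and the dimensions.
\end{prop}
\begin{proof}
Each term on the right of Eq.~\eqref{eq:loss} is at most $2\varepsilon$. By Pinsker's inequality, the first quantity and $\|\Psi_t^A-\omega_t^A\|_1$ have averages $O(\sqrt\varepsilon)$. By Theorem \ref{thm:rec}, some $s\in[-1,1]$ satisfies $F(\Psi,\mathcal R_s\Lambda\Psi)\ge1-O(\varepsilon)$.

Write $A_t\sqrt{\sigma_A}=\sqrt{\alpha_t}\,W_t\sqrt{\mu_t}$, with $W_t$ an isometry and $\mu_t$ a state. Then $\omega_t^A=W_t\mu_tW_t^\dagger$. Define
\[
U_t=W_t\,\mu_t^{-is}\sigma_A^{is},
\]
extending $\mu_t^{-is}$ by the identity on the kernel of $\mu_t$. Define $V_t$ likewise. The map $\mathcal R_s$ has one product Kraus operator on the block $t$. Alice's factor is $\sigma_A^{1/2-is}A_t^\dagger(\alpha_t\omega_t^A)^{-1/2+is}$, which equals $U_t^\dagger$ up to a phase on the support of $\omega_t^A$. That support contains the support of $\Psi^A_t$, and the same holds for Bob. Hence
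\[
\sum_tP_t|\bra{\Psi_t}U_t\otimes V_t\ket\Psi|^2\ge1-O(\varepsilon),
\]
which controls the second quantity.

It follows that $U_t\sigma_AU_t^\dagger$ is close to $\Psi_t^A$ on average, and so to $\omega_t^A=U_t\sigma_A^{-is}\mu_t\sigma_A^{is}U_t^\dagger$. Thus $\|\mu_t-\sigma_A\|_1$ has average $O(\sqrt\varepsilon)$. The third quantity satisfies
\[
\big\|\mu_t^{1/2}-\mu_t^{-is}\sigma_A^{1/2+is}\big\|_2=\big\|\mu_t^{1/2+is}-\sigma_A^{1/2+is}\big\|_2\le\sqrt5\,\big\|\sqrt{\mu_t}-\sqrt{\sigma_A}\big\|_2\le\sqrt{5\|\mu_t-\sigma_A\|_1}.
\]
For the first inequality, expand in the two eigenbases and use that $y\mapsto y^{1+2is}$ is $\sqrt5$-Lipschitz on $[0,\infty)$. The second is the Powers--St{\o}rmer inequality \cite{ps}. The fourth quantity is treated in the same way.
\end{proof}

\subsection{The loss on finitely many copies}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:merge}]
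The yield is convex. Decomposing $n-1$ copies into pure states and absorbing them into $\chi$ reduces the claim to $n=1$. Suppose it fails. By convexity of $I_c$, there is then a sequence of catalysts and refined protocols whose leaf states $\tau_t$ satisfy
\begin{equation}\label{eq:assume}
\sum_tP(t)I_c(\tau_t)\ge e+E(\chi)-o(1).
\end{equation}

\emph{Choice of a node.} Stop the protocol when $\max_x|P(x|t)-1/5|$ reaches $1/10$, or at a leaf if that comes first. A standard interpolation \cite{nlwe,clmo} prevents overshooting. The acting party stores the outcome $m$ coherently and first reads it through the noisy channel $w(j|m)\propto\delta_{jm}+q_jr_j$, where $q_j$ is the probability of outcome $j$. The posterior after $j$ is a mixture of the posterior after outcome $j$ and the current one, in the ratio $1:r_j$. Take $r_j=0$ if outcome $j$ stays within the bound, and otherwise choose $r_j$ so that the mixture lies on the boundary. Reading $m$ exactly afterwards reproduces the original leaves.

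At a stopping node let $\Psi_x$ be the state obtained from $\psi_x\otimes\chi$. Let $\tau$ be the posterior mixture and $\bar E$ the posterior mean of $E(\Psi_x)$. Neither $\bar E$ nor $E_R(\tau)$ increases on average along the protocol, and $\bar E\ge E_R\ge I_c$. By Eq.~\eqref{eq:assume}, the following have mean $o(1)$: the entanglement lost by each $\psi_x\otimes\chi$ up to the stopping node, the gap $\bar E-E_R(\tau)$ at that node, and the gap $\bar E-I_c(\tau)$ at the leaves.

At every stopping node $P(x|t)\ge1/10$. We can therefore choose one node in each protocol at which the errors of Proposition \ref{prop:iso} are $o(1)$ for all five $x$, and $\bar E-E_R(\tau)=o(1)$, and also $\bar E-I_c(\tau)=o(1)$ if the node is a leaf. Write $A\otimes B$ for its operator, and $U_x,V_x,\alpha_x,\beta_x$ for the objects of that proposition.

\emph{Alice acts isometrically on two subspaces.} For vectors $a,b$ of the original systems put
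\[
\mathbf A(a)=A(\ket a\otimes\sqrt{\chi^A}),\qquad\mathbf B(b)=B(\ket b\otimes\sqrt{\chi^B}).
\]
If $a,a'$ are basis vectors in Alice's support of $\psi_x$, Proposition \ref{prop:iso} gives, in trace norm,
\[
\mathbf A(a)^\dagger\mathbf A(a')=\alpha_x\big[\delta_{aa'}\chi^A+o(1)\big].
\]
Her five supports are $\{0,1\},\{0,2\},\{3,4,5\},\{3,5\},\{1,2,4\}$. They are connected, so the $\alpha_x$ are asymptotically equal. Since $\alpha_x\beta_x=P(t|x)(1+o(1))$, we may rescale $A$ and $B$ so that $\alpha_x=1+o(1)$ and $\beta_x=P(x|t)+o(1)$.

Let $J$ be $\{0,1,2\}$ or $\{3,4,5\}$. Any two elements of $J$ lie in a common support. By the polar decomposition and the Powers--St{\o}rmer inequality, there is a single isometry $U_J$ with $\mathbf A(a)=U_J(\ket a\otimes\sqrt{\chi^A})+o(1)$ in Hilbert--Schmidt norm for all $a\in J$. If the support of $\psi_x$ lies in $J$, then, up to a phase,
\begin{equation}\label{eq:branches}
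\Psi_x=k_x^{-1/2}\sum_a\xi_{x,a}+o(1),\qquad\xi_{x,a}=(U_J\otimes V_x)\ket{a,b(x,a)}\ket\chi .
\end{equation}
Here $k_x$ is the Schmidt rank and $b(x,a)$ is Bob's partner of $a$ in $\psi_x$.

\emph{Bob keeps two pairs orthogonal.} Let $\{x,y\}$ be $\{1,2\}$ or $\{3,4\}$, with the corresponding $J$, and condition on $X\in\{x,y\}$. By convexity of $E_R$, the gap $\bar E-E_R(\tau)$ remains $o(1)$. Let $\Delta$ dephase Alice's system by the projectors $U_J(\ket a\bra a\otimes\id)U_J^\dagger$ and their complement, and call the outcome $O$. Testing $\tau$ against block-diagonal separable states gives
\[
E_R(\tau)\le S(\Delta\tau)-S(\tau)+\sum_aP(a)E_R(\tau_a),
\]
where $\tau_a$ are the normalized blocks. The last sum is at most $S(B|XO)=\bar E-I(O:B|X)$. Also $S(\tau)=I(X:AB)_\tau$ and $S(\Delta\tau)=S(O|X)+I(X:AB)_{\Delta\tau}$. Hence
\[
I(X:AB)_\tau-I(X:AB)_{\Delta\tau}\le\bar E-E_R(\tau)+S(O|BX)=o(1),
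\]
because Eq.~\eqref{eq:branches} lets Bob guess $O$ given $X$ with vanishing error.

Corollary \ref{cor:rec} now gives a channel that takes every $\xi_{x,a}$ close to $\Psi_x$ and every $\xi_{y,a}$ close to $\Psi_y$. Let $m$ be the largest $|\langle\xi_{x,a}|\xi_{y,a}\rangle|$ over the symbols $a$ common to both supports. Monotonicity of the fidelity and Eq.~\eqref{eq:branches} give
\[
m\le|\langle\Psi_x|\Psi_y\rangle|+o(1)\le\theta m+o(1),
\]
with $\theta=1/2$ for the first pair and $\theta=2/\sqrt6$ for the second. So $m=o(1)$, and both pairs of states are asymptotically orthogonal.

Consider the form $\hat b(b,b')=\Tr\mathbf B(b)^\dagger\mathbf B(b')$. Proposition \ref{prop:iso} gives
\[
\hat b\big(b(x,a),b(y,a)\big)=\sqrt{\beta_x\beta_y}\,\langle\xi_{x,a}|\xi_{y,a}\rangle+o(1),
\]
and $\hat b(b,b)=\beta_x+o(1)$ for unit vectors $b$ in Bob's support of $\psi_x$. Taking $a=0$ and $a=3$ shows that $\hat b(b_1,b_2)$ and $\hat b(b_+,b_-)$ are $o(1)$. Thus $\hat b$ is asymptotically scalar on $\operatorname{span}\{b_1,b_2\}$, and $\beta_1,\dots,\beta_4$ agree up to $o(1)$. The vector $h$ gives $\beta_5=\beta_4+o(1)$. Therefore $P(x|t)=1/5+o(1)$, and the chosen node is eventually a leaf.

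\emph{Hashing fails at that leaf.} We now have $\bar E-I_c(\tau)=o(1)$ for the full ensemble. By Eq.~\eqref{eq:discord}, along a subsequence one of $\bar E$, $I(X:B|A)$ and $I(X:A|B)$ tends to zero.

The first case is impossible, since by Eq.~\eqref{eq:branches} the eigenvalues of $\Psi_1^A$ are at most $1/2+o(1)$.

In the second case, apply Corollary \ref{cor:rec} to the partial trace over Bob. Up to $o(1)$, both $\Psi_1^A$ and $\Psi_2^A$ dominate one half of the normalized state $\mathbf A(0)\mathbf A(0)^\dagger$. Hence $\Psi_1=\Psi_2+o(1)$, which contradicts their orthogonality.

In the third case, the same argument with $\mathbf B(h)\mathbf B(h)^\dagger$ gives $\Psi_4=\Psi_5+o(1)$. But for $J=\{3,4,5\}$, the projector $U_J(\ket4\bra4\otimes\id)U_J^\dagger$ has weight $o(1)$ in $\Psi_4$. Its weight in $\Psi_5$ is at least $1/3-o(1)$, because $\Psi_5^A\ge\mathbf A(4)\mathbf A(4)^\dagger/3+o(1)$. This last contradiction proves the theorem.
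\end{proof}

\section{Conclusion}

Two natural routes to a classification of reversible states are closed. Tiling states show that tightness of the Rains bound, and even perfect distillation by separable operations, does not imply reversibility. The $6\times9$ state shows that reversibility does not imply a nearly lossless protocol on a fixed number of copies, even with an arbitrary pure catalyst. For that state Alice cannot remove the subsystem $C$ from one copy without a loss, but she can merge it at no cost per copy asymptotically, because it carries none of the discord. The finite-block hypothesis of \cite{cornelio} therefore cannot be restored by allowing pure catalysts.

We have not classified all reversible states, and we have not evaluated the two gaps. Among tiling states, the only undecided case is that of an uncuttable block with several tiles, all of side $N$. A general criterion will have to allow for discord-free merging and to account for the obstruction found in Section \ref{sec:tiling}.

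\end{document}
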